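\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\title[Hook-content sums for strict partitions]{A commutator proof of the polynomiality of hook-content sums for strict partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the polynomiality theorem of Han and Xiong for hook-content sums over strict partitions. The Leibniz rule reduces the theorem to the vanishing of one fourfold commutator, which we deduce from a count of addable and removable boxes. The same count yields their two principal hook-content formulas.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Our terminology for partitions and symmetric functions is that of \cite{ec2}. A \emph{strict partition} $\lambda=(\lambda_1>\cdots>\lambda_\ell>0)$ has \emph{size} $|\lambda|=\sum_i\lambda_i$ and \emph{length} $\ell(\lambda)=\ell$, and we put $\lambda_i=0$ for $i>\ell$. We identify $\lambda$ with its shifted diagram, the set of boxes $(i,j)$ with $1\le i<j\le i+\lambda_i$. The box $\square=(i,j)$ has \emph{content} $c_\square=j-i$, so row $i$ carries the contents $1,\ldots,\lambda_i$. Its \emph{hook length} is $\lambda_j$ plus the number of boxes of $\lambda$ of the form $(i,j')$ with $j'\ge j$ or $(i',j)$ with $i'>i$. The product of the hook lengths is written $H_\lambda$.

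For ordinary partitions, Han \cite{han} conjectured that the Plancherel average of an even power sum of the hook lengths is a polynomial in the size. Stanley \cite{stan} proved this, together with the analogous statement for symmetric functions of the contents, and Olshanski \cite{ols} gave two more proofs of the latter. This paper concerns the version for strict partitions.

For strict partitions $\lambda\supseteq\mu$, let $f_{\lambda/\mu}$ count the standard shifted tableaux of shape $\lambda/\mu$, that is, the chains of strict partitions which lead from $\mu$ to $\lambda$ by adding one box at a time. Put
\[
f'_{\lambda/\mu}=2^{|\lambda|-|\mu|-\ell(\lambda)+\ell(\mu)}f_{\lambda/\mu},
\]
and omit $\mu$ from the notation when it is empty. The classical shifted hook formula (see \cite{schur,thr} and \cite[III.8, Example 12]{mac}) is
\begin{equation}\label{eq:hook}
f_\lambda=\frac{|\lambda|!}{H_\lambda}.
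\end{equation}
For a symmetric function $Q$, let $\widehat Q(\lambda)$ be its value at the $|\lambda|$ numbers $\binom{c_\square}{2}$, $\square\in\lambda$, the remaining variables being zero.

The following three theorems are due to Han and Xiong \cite{hx}. The first is their main result, to which we have added a degree bound.

\begin{thm}\label{th:main}
For every symmetric function $Q$ and every strict partition $\mu$,
\[
P(n)=\sum_{|\lambda/\mu|=n}\frac{f'_{\lambda/\mu}}{H_\lambda}\,\widehat Q(\lambda)\qquad(n\ge0)
\]
is a polynomial in $n$, of degree at most $3\deg Q$.
\end{thm}

\begin{thm}\label{th:binom}
For all integers $k,n\ge0$,
\[
\sum_{|\lambda|=n}\frac{f'_\lambda}{H_\lambda}\sum_{\square\in\lambda}\binom{c_\square+k-1}{2k}=\frac{2^k}{(k+1)!}\binom{n}{k+1}.
\]
\end{thm}

\begin{thm}\label{th:skew}
For every strict partition $\mu$ and every $n\ge0$,
\[
\sum_{|\lambda/\mu|=n}\frac{f'_{\lambda/\mu}H_\mu}{H_\lambda}\sum_{\square\in\lambda/\mu}\binom{c_\square}{2}=\binom n2+n|\mu|.
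\]
\end{thm}

The proof of Theorem \ref{th:main} in \cite{hx} computes the ratios of hook products in corner coordinates (compare \cite{pet1}), sums them by Lagrange interpolation, and ends with a double induction. A second proof, by Matsumoto \cite{mat}, rests on factorial Schur $P$-functions and Ivanov's formula for $f_{\lambda/\mu}$ \cite{iva}.

The proof below needs none of these tools. It uses the up and down operators of Stanley, Fomin and Kerov, whose sources are detailed in Section~\ref{sec:ack}. Let $\delta$ be the commutator with the operator that removes a box. Polynomiality follows once a power of $\delta$ kills the operator of multiplication by $\widehat Q$. Since $\delta$ is a derivation, it is enough to treat the elementary symmetric functions $e_k$, and the identity
\[
\delta(\widehat e_k)=\widehat e_{k-1}\,\delta(\widehat e_1)
\]
reduces these to $e_1$. It remains to prove $\delta^4(\widehat e_1)=0$, which we do by a descending induction. We quote only two results: the fact that the $e_k$ generate the symmetric functions, and \eqref{eq:hook}, which serves only to replace $1/H_\lambda$ by $f_\lambda/|\lambda|!$.

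Sections \ref{sec:comm} and \ref{sec:corners} carry out this plan, and Section \ref{sec:proofs} deduces the three theorems.

\section{Commutators with the down operator}\label{sec:comm}

Let $V$ be the vector space whose basis is the set of strict partitions, over a field of characteristic zero containing the coefficients of $Q$. Write $\langle\mu,x\rangle$ for the coefficient of $\mu$ in $x\in V$. A function $G$ on strict partitions is identified with the operator $\lambda\mapsto G(\lambda)\lambda$.

Put $w(1)=1$ and $w(c)=2$ for $c\ge2$. For a function $u$ on the positive integers, define
\[
U_u\lambda=\sum_{\lambda^+}u(c)\,\lambda^+,\qquad
D_u\lambda=\sum_{\lambda^-}w(c)u(c)\,\lambda^-.
\]
Here $\lambda^+$ and $\lambda^-$ run over the strict partitions with one box more and one box less than $\lambda$, and $c$ is the content of the box added or removed. For $u=1$ we write $U$ and $D$. A skew shape $\lambda/\mu$ has exactly $\ell(\lambda)-\ell(\mu)$ boxes of content $1$, so for $|\lambda|=|\mu|+n$ we have
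\begin{equation}\label{eq:paths}
\langle\mu,D^n\lambda\rangle=
\begin{cases}f'_{\lambda/\mu}&\text{if }\lambda\supseteq\mu,\\0&\text{otherwise.}\end{cases}
\end{equation}

For an operator $X$ on $V$, let $\delta X=[D,X]=DX-XD$. Then $\delta$ is a derivation: $\delta(XY)=(\delta X)Y+X(\delta Y)$. We say that $X$ has \emph{order at most $p$} if $\delta^{p+1}X=0$. The operators of order at most $p$ form a vector space.

\begin{lem}\label{lem:leibniz}
If $X$ and $Y$ have orders at most $p$ and $q$, then $XY$ has order at most $p+q$.
\end{lem}
\begin{proof}
For $r=p+q+1$, every term of $\delta^r(XY)=\sum_j\binom rj(\delta^jX)(\delta^{r-j}Y)$ is zero.
\end{proof}

Call a function $\varphi$ on strict partitions \emph{harmonic} if the vectors $h_j=\sum_{|\lambda|=j}\varphi(\lambda)\lambda$ satisfy $Dh_{j+1}=h_j$ for all $j\ge0$.

\begin{thm}\label{th:newton}
Let $\varphi$ be harmonic, $G$ a function on strict partitions, and $\mu$ a strict partition of size $m$. Then
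\begin{equation}\label{eq:newton}
\sum_{|\lambda/\mu|=n}f'_{\lambda/\mu}G(\lambda)\varphi(\lambda)
=\sum_{r\ge0}\binom nr\bigl\langle\mu,(\delta^rG)h_{m+r}\bigr\rangle .
\end{equation}
If $G$ has order at most $p$, this is a polynomial in $n$ of degree at most $p$.
\end{thm}
\begin{proof}
By \eqref{eq:paths}, the left side is $\langle\mu,D^nGh_{m+n}\rangle$. Left multiplication by $D$ is the sum of $\delta$ and right multiplication by $D$, and these two maps commute. Hence $D^nG=\sum_{r=0}^n\binom nr(\delta^rG)D^{n-r}$. Now use $D^{n-r}h_{m+n}=h_{m+r}$.
\end{proof}

For a function $G$, the definition of $\delta$ reads
\begin{equation}\label{eq:deltaG}
(\delta G)\lambda=\sum_{\lambda^-}w(c)\bigl(G(\lambda)-G(\lambda^-)\bigr)\lambda^- .
\end{equation}
In particular, the function $\lambda\mapsto\sum_{\square\in\lambda}u(c_\square)$ is sent by $\delta$ to $D_u$.

\medskip
\emph{Example.} Set
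\[
a(c)=\binom c2,\qquad N(\lambda)=|\lambda|,\qquad
C(\lambda)=\widehat e_1(\lambda)=\sum_{\square\in\lambda}a(c_\square).
\]
Then $\delta N=D$, $\delta^2N=0$ and $\delta C=D_a$. We keep this notation from now on.

\section{Addable and removable corners}\label{sec:corners}

All the combinatorics that we need is in the next lemma.

\begin{lem}\label{lem:corners}
Let $u,v$ be functions on the positive integers and $s=uv$. Then $[D_u,U_v]$ is multiplication by the function
\begin{equation}\label{eq:corners}
\sum_{\square\ \mathrm{addable}}w(c_\square)s(c_\square)-\sum_{\square\ \mathrm{removable}}w(c_\square)s(c_\square)
=s(1)+2\sum_{i=1}^{\ell(\lambda)}\bigl(s(\lambda_i+1)-s(\lambda_i)\bigr).
\end{equation}
\end{lem}
\begin{proof}
A strict partition $\rho\ne\lambda$ can occur in $D_uU_v\lambda$ or $U_vD_u\lambda$ only if it is obtained from $\lambda$ by adding a box $\square$ and deleting another box $\square'$. It then occurs once in each, through the strict partitions $\lambda\cup\rho$ and $\lambda\cap\rho$ respectively, with the same weight $v(c_\square)w(c_{\square'})u(c_{\square'})$. So the commutator is diagonal, and its entry at $\lambda$ is the left side of \eqref{eq:corners}.

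Let $\chi_c$ be $1$ if $c$ is a part of $\lambda$, and $0$ otherwise. A box of content $c\ge2$ can be added exactly when $(\chi_{c-1},\chi_c)=(1,0)$, and removed exactly when $(\chi_{c-1},\chi_c)=(0,1)$. A box of content $1$ can be added when $\chi_1=0$, and removed when $\chi_1=1$. The entry is therefore
\[
s(1)(1-2\chi_1)+2\sum_{c\ge2}s(c)(\chi_{c-1}-\chi_c)
=s(1)+2\sum_{c\ge1}\chi_c\bigl(s(c+1)-s(c)\bigr).\qedhere
\]
\end{proof}

We apply the lemma with $s=1$, $a$ and $a^2$. We have $a(1)=0$ and
\[
a(x+1)-a(x)=x,\qquad a(x+1)^2-a(x)^2=x^3=6\sum_{c=1}^xa(c)+x.
\]
With $I$ the identity operator, this gives
\begin{equation}\label{eq:three}
[D,U]=I,\qquad [D,U_a]=[D_a,U]=2N,\qquad [D_a,U_a]=12C+2N.
\end{equation}

\begin{cor}\label{cor:harmonic}
The function $\lambda\mapsto1/H_\lambda$ is harmonic.
\end{cor}
\begin{proof}
We have $U^j\emptyset=\sum_{|\lambda|=j}f_\lambda\lambda$, so $h_j=U^j\emptyset/j!$ by \eqref{eq:hook}. From $[D,U]=I$ and $D\emptyset=0$ we get $DU^{j+1}\emptyset=(j+1)U^j\emptyset$.
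\end{proof}

\begin{thm}\label{th:key}
We have $\delta^4C=0$.
\end{thm}
\begin{proof}
Fix $M\ge1$, and let $V_M$ be the span of the strict partitions with $\lambda_1\le M$. Put $t=a(M+1)$ and $F=U_a-tU$. Since $F$ adds a box of content $M+1$ with weight zero, it maps $V_M$ into itself. Write $X_r=\delta^rC$, so that $X_0=C$ and $X_1=D_a$. By \eqref{eq:three},
\[
\delta F=2N-tI,\qquad [X_1,F]=12X_0+(2-2t)N.
\]
The operator $X_r$ lowers sizes by $r$, so $[X_r,N]=rX_r$. As $\delta$ is a derivation,
\[
[X_{r+1},F]=\delta[X_r,F]-[X_r,\delta F]=\delta[X_r,F]-2rX_r.
\]
Induction on $r$ now gives
\begin{equation}\label{eq:descent}
[X_{r+1},F]=\bigl(12-r(r+1)\bigr)X_r+(2-2t)\,\delta^rN\qquad(r\ge0).
\end{equation}

For $r\ge4$ we have $\delta^rN=0$ and $12-r(r+1)\ne0$, so $X_r$ is a scalar multiple of $X_{r+1}F-FX_{r+1}$. Because $FV_M\subseteq V_M$, it follows that $X_r$ vanishes on $V_M$ whenever $X_{r+1}$ does. Sizes are bounded in $V_M$, so $X_r$ vanishes on $V_M$ for all large $r$. By descending induction $X_4$ vanishes on $V_M$, and $M$ was arbitrary.
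\end{proof}

\begin{thm}\label{th:order}
If $Q$ is a symmetric function of degree at most $d$, then $\widehat Q$ has order at most $3d$.
\end{thm}
\begin{proof}
Let $k\ge1$. If $\lambda/\lambda^-$ is a box of content $c$, then
$\widehat e_k(\lambda)-\widehat e_k(\lambda^-)=a(c)\,\widehat e_{k-1}(\lambda^-)$. By \eqref{eq:deltaG},
\begin{equation}\label{eq:ek}
\delta\widehat e_k=\widehat e_{k-1}D_a=\widehat e_{k-1}\,\delta C.
\end{equation}
Here $\delta C$ has order at most $2$, by Theorem \ref{th:key}. If $\widehat e_{k-1}$ has order at most $3k-3$, then $\delta\widehat e_k$ has order at most $3k-1$ by Lemma \ref{lem:leibniz}, so $\widehat e_k$ has order at most $3k$. Since $\widehat e_0=I$ has order $0$, this holds for all $k$. Finally, $Q$ is a linear combination of products $e_{k_1}e_{k_2}\cdots$ with $k_1+k_2+\cdots\le d$, and Lemma \ref{lem:leibniz} applies again.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

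Theorem \ref{th:main} is now immediate from Theorem \ref{th:newton}, Corollary \ref{cor:harmonic} and Theorem \ref{th:order}. We record it in a more general form, which includes the extension in \cite[Theorem 4.1]{hx} and allows any harmonic function in place of $1/H_\lambda$. The corner statistics of \cite{hx} are
\[
q_k(\lambda)=\sum_{\square\ \mathrm{addable}}a(c_\square)^k-\sum_{\square\ \mathrm{removable}}a(c_\square)^k\qquad(k\ge1),
\]
and $q_\nu=q_{\nu_1}q_{\nu_2}\cdots$ for an ordinary partition $\nu$. (In \cite{hx} the first sum always includes a corner of content $1$, which contributes zero.) We shall use the identity
\begin{equation}\label{eq:deltaU}
\delta[X,U]=[\delta X,U],
\end{equation}
which holds for every operator $X$ because $\delta U=I$.

\begin{thm}\label{th:general}
Let $Q$ be a symmetric function of degree at most $d$, let $\nu$ be a partition, and put $R=3(d+|\nu|)$. Then $\delta^{R+1}(\widehat Qq_\nu)=0$. Hence, for every strict partition $\mu$ and every harmonic $\varphi$,
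\[
P(n)=\sum_{|\lambda/\mu|=n}f'_{\lambda/\mu}\,\widehat Q(\lambda)\,q_\nu(\lambda)\,\varphi(\lambda)
\]
is a polynomial in $n$ of degree at most $R$. Theorem \ref{th:main} is the case $\nu=\emptyset$, $\varphi(\lambda)=1/H_\lambda$.
\end{thm}
\begin{proof}
Let $p_k$ be the $k$th power sum. Since $a(1)=0$, Lemma \ref{lem:corners} gives $2q_k=[D_{a^k},U]=[\delta\widehat p_k,U]$. By Theorem \ref{th:order} and \eqref{eq:deltaU}, $q_k$ has order at most $3k$. By Theorem \ref{th:order} and Lemma \ref{lem:leibniz}, $\widehat Qq_\nu$ has order at most $R$. Now apply Theorem \ref{th:newton}.
\end{proof}

The pointwise assertion of \cite[Theorem 4.1]{hx} also follows. The difference operator used there is $\Delta g(\lambda)=\sum_{\lambda^+}w(c)g(\lambda^+)-g(\lambda)$. For $g=\widehat Qq_\nu\varphi$ we have $P(n)=((\Delta+I)^ng)(\mu)$. Thus $(\Delta^{R+1}g)(\mu)$ is the $(R+1)$st finite difference of $P$ at $0$, and it vanishes for every $\mu$.

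In the two remaining proofs $\varphi(\lambda)=1/H_\lambda$, so that $h_j=U^j\emptyset/j!$.

\begin{proof}[Proof of Theorem \ref{th:binom}]
Let $u_k(c)=\binom{c+k-1}{2k}$ and $S_k(\lambda)=\sum_{\square\in\lambda}u_k(c_\square)$. For $k\ge1$ we have $u_k(1)=0$ and
\[
u_k(x+1)-u_k(x)=\binom{x+k-1}{2k-1}=\sum_{c=1}^xu_{k-1}(c).
\]
Hence $[\delta S_k,U]=2S_{k-1}$ by Lemma \ref{lem:corners}. Put $b(k,r)=\langle\emptyset,(\delta^rS_k)U^r\emptyset\rangle$. Since $\langle\emptyset,Ux\rangle=0$ for all $x\in V$, identity \eqref{eq:deltaU} gives, for $k,r\ge1$,
\[
b(k,r)=\bigl\langle\emptyset,[\delta^rS_k,U]\,U^{r-1}\emptyset\bigr\rangle=2b(k-1,r-1).
\]
Also $b(k,0)=S_k(\emptyset)=0$. As $S_0=N$, we have $b(0,1)=1$ and $b(0,r)=0$ for $r\ge2$. Therefore $b(k,r)$ equals $2^k$ for $r=k+1$ and is zero otherwise. By \eqref{eq:newton}, the required sum is $\sum_r\binom nr b(k,r)/r!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:skew}]
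From $[D_a,U]=2N$ and $D_a\emptyset=0$ we get
\[
D_aU^{j+1}\emptyset=\sum_{i=0}^jU^{j-i}(2N)U^i\emptyset=j(j+1)U^j\emptyset,
\]
that is, $D_ah_{j+1}=jh_j$. Let $m=|\mu|$ and $G=C-C(\mu)I$. By \eqref{eq:paths}, the required sum is $T(n)=H_\mu\langle\mu,D^nGh_{m+n}\rangle$. We have $T(0)=0$, and since $\delta G=D_a$,
\[
T(n+1)-T(n)=H_\mu\langle\mu,D^nD_ah_{m+n+1}\rangle=(m+n)H_\mu\langle\mu,h_m\rangle=m+n.
\]
Hence $T(n)=mn+\binom n2$.
\end{proof}

\section{Acknowledgments}\label{sec:ack}

The relation $[D,U]=I$ and its use in Corollary \ref{cor:harmonic} come from the work of Stanley \cite{standiff} and Fomin \cite{fomin}. Up and down operators weighted by contents are due to Kerov (see \cite{oko}), and Petrov \cite{pet2,pet3} developed them for strict partitions. Lemma \ref{lem:corners} is the usual computation behind their commutation relations, written for arbitrary weights.

Up to normalization, $D$ and $F$ generate the $\mathfrak{sl}_2$ action on $V_M$ that Proctor \cite{proctor} used for the Erd\H{o}s--Moser problem, and \eqref{eq:descent} is the familiar Casimir computation for $\mathfrak{sl}_2$, applied to operators. Theorem \ref{th:newton} is an operator form of the summation formula in \cite[Section 2]{hx}. For ordinary partitions and the Gelfand measure, Han and Xiong \cite{hxg} have recently obtained vanishing results from commutators with Heisenberg generators.

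What we believe to be new is the reduction \eqref{eq:ek} of the whole theorem to the single identity $\delta^4C=0$, and the derivation of that identity from the relations \eqref{eq:three}.

\begin{thebibliography}{99}

\bibitem{fomin} S. Fomin, Duality of graded graphs, \emph{J. Algebraic Combin.} 3 (1994), 357--404.

\bibitem{han} G.-N. Han, Some conjectures and open problems on partition hook lengths, \emph{Experiment. Math.} 18 (2009), 97--106.

\bibitem{hx} G.-N. Han and H. Xiong, New hook-content formulas for strict partitions, arXiv:1511.02829.

\bibitem{hxg} G.-N. Han and H. Xiong, A difference operator method for partitions with respect to the Gelfand measure, arXiv:2611.41368.

\bibitem{iva} V. N. Ivanov, Dimension of skew shifted Young diagrams and projective characters of the infinite symmetric group, \emph{J. Math. Sci.} 96 (1999), 3517--3530.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

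\bibitem{mat} S. Matsumoto, Polynomiality of shifted Plancherel averages and content evaluations, \emph{Ann. Math. Blaise Pascal} 24 (2017), 55--82.

\bibitem{oko} A. Okounkov, $SL(2)$ and $z$-measures, arXiv:math/0002135.

\bibitem{ols} G. Olshanski, Plancherel averages: remarks on a paper by Stanley, \emph{Electron. J. Combin.} 17 (2010), R43.

\bibitem{pet1} L. Petrov, Random walks on strict partitions, arXiv:0904.1823.

\bibitem{pet2} L. Petrov, Pfaffian stochastic dynamics of strict partitions, arXiv:1011.3329.

\bibitem{pet3} L. Petrov, $\mathfrak{sl}(2)$ operators and Markov processes on branching graphs, arXiv:1111.3399.

\bibitem{proctor} R. A. Proctor, Solution of two difficult combinatorial problems with linear algebra, \emph{Amer. Math. Monthly} 89 (1982), 721--734.

\bibitem{schur} I. Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, \emph{J. Reine Angew. Math.} 139 (1911), 155--250.

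\bibitem{standiff} R. P. Stanley, Differential posets, \emph{J. Amer. Math. Soc.} 1 (1988), 919--961.

\bibitem{ec2} R. P. Stanley, \emph{Enumerative Combinatorics}, vol. 2, Cambridge University Press, 1999.

\bibitem{stan} R. P. Stanley, Some combinatorial properties of hook lengths, contents, and parts of partitions, \emph{Ramanujan J.} 23 (2010), 91--105.

\bibitem{thr} R. M. Thrall, A combinatorial problem, \emph{Michigan Math. J.} 1 (1952), 81--88.

\end{thebibliography}
\end{document}
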